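\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{result}{Result}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\R}{\mathbb{R}}

\title{Exact Free Fall and Holonomy Groups in\\ Torsional Newton-Cartan Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find a necessary and sufficient condition for a Newton-Cartan geometry with arbitrary torsion to have exactly the geodesics of a given Lorentzian metric. We solve this condition in every dimension when the clock form is twistless or the spatial metric measures angles correctly. An Einstein spacetime locally admits a geometry of the first kind if and only if it is locally static, and one of the second kind if and only if it is locally stationary. In a curved four-dimensional vacuum, no Newton-Cartan geometry reproduces clocks, rulers and free fall together, although in the stationary case any two of them can be reproduced. We then list all twistless geometries that have the geodesics of the Schwarzschild exterior. Each has torsion, each has the full Galilei group $SO(3)\ltimes\R^3$ as its holonomy group, and none has the relativistic geodetic precession. Those with correct angles give two thirds of that precession in the far field.
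\end{abstract}

\section{Introduction}\label{sec1}

Newton-Cartan geometry with torsion describes much more of general relativity (GR) than its Newtonian origin suggests. Van den Bleeken \cite{Bleeken} showed that the large $c$ expansion of a strong field leads to twistless torsional Newton-Cartan geometry (TTNC), which retains gravitational time dilation. The leading order of the expansion contains the static sector of GR \cite{Bleeken2}, and it contains the stationary sector if odd powers of $c$ are kept \cite{Ergen}.

Lian \cite{Lian} asked how much of relativistic parallel transport survives. Following the relativistic computation of Ref.~\cite{Rothman}, that work compares four loops in Schwarzschild spacetime, in its torsionless limit (TLNC) and in its TTNC limit. It reports a tradeoff: the TLNC connection gives reasonable orbits without time dilation, whereas the TTNC connection gives exact clocks and rulers without circular orbits. Since only two connections are examined, it remains open whether a better choice removes the tradeoff.

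The strongest positive result known to us is due to Hansen, Hartong and Obers \cite{HHO,HHO2}. They showed that the TTNC Schwarzschild geometry passes the three classical tests exactly, and Ref.~\cite{Wolf} builds on this to argue that most tests of GR do not distinguish it from a non-relativistic theory. Their particles, however, obey an equation with a force term and are not autoparallels of the Newton-Cartan connection. On the geometric side, the connections compatible with a given clock form and spatial metric are classified \cite{Bekaert,Schwartz}. Schwartz, Read and Vigneron \cite{SRV} recently proved a uniqueness theorem: the autoparallels, the conformal Galilei structure and the spatial torsion determine the connection.

In this paper we treat the existence and classification problem. Given a Lorentzian metric, we let the clock form, the spatial metric and the connection all vary, with no symmetry assumption, and ask when the autoparallels are exactly the relativistic geodesics. This turns the tradeoff into a theorem about all Newton-Cartan connections, and replaces the holonomies of selected loops by the full holonomy group. In the static case, our basic example is the particle equation of Ref.~\cite{HHO} rewritten as an autoparallel equation. The new content lies in the converse statements, the classifications and the holonomy results.

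\section{Methodology}\label{sec2}

All objects are smooth, and we set $G=c=1$. Let $g$ be a Lorentzian metric of signature $(-,+,\dots,+)$ on a connected manifold of dimension $d+1\geq3$, with Levi-Civita connection $D$. The word \emph{geodesic} always means an affinely parametrized geodesic $x(s)$ of $g$, unless another metric is named.

A Newton-Cartan structure consists of a nowhere vanishing one-form $\tau$ and a positive definite metric $h$ on $E=\ker\tau$. The latter is equivalent to the usual degenerate tensor $h^{\mu\nu}$. A connection $\nabla$ is \emph{compatible} if it preserves $\tau$ and $h$. We place no restriction on its torsion, so every choice of the mass gauge field $m_\mu$ in the connections of Refs.~\cite{HO,Lian} is covered.

We require throughout that Newton-Cartan time elapses along every causal curve, which means that $E$ is spacelike for $g$. A compatible triple $(\tau,h,\nabla)$ with this property is a \emph{model} of $g$. It singles out the observers $u$ that are unit normal to $E$ with $\tau(u)>0$. We write
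\begin{equation}
\eta=-g(u,\cdot),\qquad a=g(D_uu,\cdot),\qquad \gamma=g+\eta\otimes\eta
\end{equation}
for their proper time form, acceleration and spatial metric. A model is called
\begin{itemize}
\item \emph{twistless} if $\tau\wedge d\tau=0$, which includes both TLNC and TTNC;
\item \emph{isotropic} if $h$ is a pointwise multiple of $\gamma|_E$, so that angles are correct;
\item \emph{exact} if every timelike geodesic is a reparametrized autoparallel of $\nabla$.
\end{itemize}

Put $C=\nabla-D$. Exactness says that $C(X,X)\wedge X=0$ for timelike $X$. This condition is polynomial in $X$, so it then holds for all $X$. By Weyl's criterion (see Proposition 2.3 of Ref.~\cite{SRV}), it is equivalent to
\begin{equation}\label{proj}
C(X,X)=\beta(X)\,X\quad\text{for some one-form }\beta .
\end{equation}
An exact model therefore reproduces all geodesics as curves in spacetime, including light rays and their arrival times.

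\subsection{Path integral formulation}\label{sec2.1}

Choose a frame $(e_0,e_1,\dots,e_d)$ with $\tau(e_0)=1$ and with $e_1,\dots,e_d$ orthonormal for $h$. If $\nabla e_B=e_A\,\mathcal A^A{}_B$, parallel transport acts on frame components by
\begin{equation}\label{path}
\mathcal P\exp\Big(-\int\mathcal A\Big)\in SO(d)\ltimes\R^d .
\end{equation}
The Galilean boost generator $G_i$ sends $e_0$ to $e_i$ and annihilates $E$, so it is nilpotent.\footnote{Ref.~\cite{Lian} represents $G_i$ by the symmetric Lorentz boost matrix, which does not preserve $\tau$. This is why hyperbolic functions appear in its TLNC holonomies and not in ours.}

For any positive function $\Omega$, the rescaling
\begin{equation}\label{weyl}
(\tau,h,\nabla)\longmapsto(\Omega\tau,\ \Omega^2h,\ \nabla+d\ln\Omega\otimes\mathrm{Id})
\end{equation}
maps models to models. It preserves exactness, with $\beta\mapsto\beta+d\ln\Omega$. It multiplies the transport from $p$ to $p'$ by $\Omega(p)/\Omega(p')$, so it also preserves the holonomy group.

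\subsection{Compatible connections with prescribed autoparallels}\label{sec2.2}

Fix $\tau$, $h$ and $\beta$. We claim that a compatible connection satisfying Eq.~\eqref{proj} exists if and only if
\begin{align}
\frac{d}{ds}\tau(\dot x)&=\beta(\dot x)\,\tau(\dot x) &&\text{along every geodesic,}\label{c1}\\
\frac{d}{ds}h(\dot x,\dot x)&=2\beta(\dot x)\,h(\dot x,\dot x) &&\text{along every geodesic tangent to }E.\label{c2}
\end{align}
Note that by Eq.~\eqref{c1} a geodesic tangent to $E$ at one point stays tangent to $E$. Both conditions are necessary, because Eq.~\eqref{proj} gives $\nabla_{\dot x}\dot x=\beta(\dot x)\dot x$.

For sufficiency, take any compatible connection $\nabla^0$. One is obtained by declaring local frames as in Section~\ref{sec2.1} to be parallel and using a partition of unity. Define a symmetric tensor $S$ by
\[
S(X,X)=(D-\nabla^0)(X,X)+\beta(X)X .
\]
Along a geodesic, $\nabla^0_{\dot x}\dot x=\beta(\dot x)\dot x-S(\dot x,\dot x)$. Hence Eq.~\eqref{c1} says that $S$ takes values in $E$, and Eq.~\eqref{c2} says that $h(S(X,X),X)=0$ for $X\in E$. Polarizing the latter gives
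\begin{equation}\label{polar}
h(S(X,X),Z)+2h(S(X,Z),X)=0,\qquad X,Z\in E.
\end{equation}
Let $v=u/\tau(u)$. For $X,Y,Z\in E$, define an $E$-valued tensor $B$ by
\begin{gather*}
B(v,v)=S(v,v),\qquad B(v,Y)=0,\qquad B(X,v)=2S(X,v),\\
h(B(X,Y),Z)=\tfrac23\big[h(S(X,Y),Z)-h(S(X,Z),Y)\big].
\end{gather*}
For every first argument, $B$ acts on $E$ by an $h$-skew map, so $\nabla=\nabla^0+B$ is compatible. By Eq.~\eqref{polar} the symmetric part of $B$ is $S$. Thus $\nabla$ satisfies Eq.~\eqref{proj}, which proves the claim.

Two solutions differ by an antisymmetric $E$-valued tensor $B'$ that acts on $E$ by $h$-skew maps. Such a tensor amounts to a two-form $h(B'(v,\cdot),\cdot)$ and a three-form $h(B'(\cdot,\cdot),\cdot)$ on $E$, both arbitrary. In four dimensions this leaves four free functions, which affect the transport but not the autoparallels.

\subsection{The exactness criterion}\label{sec2.3}

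By Eq.~\eqref{weyl} we may replace $(\tau,h)$ by $(\eta,\hat h)$, where $\hat h=h/\tau(u)^2$. Write $\dot x=Y+\eta(\dot x)u$ with $Y\in E$. Then
\[
\frac{d}{ds}\eta(\dot x)=-g(D_{\dot x}u,\dot x)=-g(D_Yu,Y)-a(\dot x)\,\eta(\dot x).
\]
Taking first $\eta(\dot x)=0$, we see that Eq.~\eqref{c1} holds if and only if $g(D_Yu,Y)$ vanishes on $E$ and $\beta=-a$. Consequently, \emph{the structure $(\tau,h)$ admits an exact connection if and only if}
\begin{align}
g(D_Yu,Y)&=0 &&\text{for all }Y\in E,\label{rigid}\\
\frac{d}{ds}\hat h(\dot x,\dot x)&=-2a(\dot x)\,\hat h(\dot x,\dot x)&&\text{along every geodesic tangent to }E.\label{crit}
\end{align}
This criterion assumes neither twistlessness nor isotropy. Eq.~\eqref{rigid} is Born's rigidity condition $\mathcal L_u\gamma=0$. It says that $\gamma$ descends to a Riemannian metric on the local space of flow lines of $u$.

\section{Results}\label{sec3}

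We first solve the criterion for general metrics and for Einstein metrics. We then specialize to Schwarzschild spacetime and compute the holonomy.

\subsection{Spacetimes with an exact model}\label{sec3.1}

\begin{result}\label{r1}
A twistless or isotropic structure $(\tau,h)$ admits an exact connection if and only if, near each point, there are coordinates $(t,x^i)$ in which
\begin{equation}\label{normal}
g=-N^2(dt+\alpha)^2+\gamma,\qquad \tau=\Omega N^2(dt+\alpha),\qquad h=\Omega^2k .
\end{equation}
Here $N(t,x)$ and $\Omega(t,x)$ are arbitrary positive functions, while $\alpha=\alpha_i(x)dx^i$ and $\gamma=\gamma_{ij}(x)dx^idx^j$ do not depend on $t$. In the isotropic case, $k=\gamma$. In the twistless case, $\alpha=0$ and $k=k_t$ is any smooth family of positive definite Killing tensors of $\gamma$.
\end{result}

To prove this, note that $i_ud\eta=-a$. For any positive function $N$ it follows that
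\[
N\,i_ud(\eta/N)=d\ln N-u(\ln N)\,\eta-a ,
\]
and therefore
\begin{equation}\label{lapse}
i_ud(\eta/N)=0\quad\Longleftrightarrow\quad a=d\ln N\ \text{ on }E .
\end{equation}

Suppose that the model is exact and isotropic, and define $N$ by $\hat h=N^{-2}\gamma$. Since $\gamma(\dot x,\dot x)$ is constant along geodesics tangent to $E$, Eq.~\eqref{crit} is equivalent to $a=d\ln N$ on $E$. Choose coordinates with $\partial_t=Nu$. The form $\eta/N$ takes the value $1$ on $\partial_t$, and by Eq.~\eqref{lapse} its Lie derivative along $\partial_t$ vanishes. Hence $\eta=N(dt+\alpha)$ with $\alpha=\alpha_i(x)dx^i$. Rigidity makes $\gamma$ independent of $t$, and Eq.~\eqref{normal} follows with $\Omega=\tau(u)/N$.

Suppose instead that the model is exact and twistless. By the Frobenius theorem, $\eta=N\,dt$ locally. Choose the $x^i$ constant along $u$, so that $g=-N^2dt^2+\gamma$. Rigidity again makes $\gamma$ independent of $t$, so the slices are totally geodesic. Eq.~\eqref{lapse} gives $a=d\ln N$ on $E$. Hence Eq.~\eqref{crit} says that $k=N^2\hat h$ is conserved along the geodesics of each slice, which is the definition of a Killing tensor.

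Conversely, for the data in Eq.~\eqref{normal} the field $u=N^{-1}\partial_t$ is rigid, and $a=d\ln N$ on $E$ by Eq.~\eqref{lapse}. In both cases $k=N^2\hat h$ is conserved along geodesics tangent to $E$, so Eq.~\eqref{crit} holds. \qed

In particular, every timelike Killing field $K$ yields a global exact isotropic model with
\begin{equation}\label{killing}
\tau=-g(K,\cdot),\qquad h=\gamma|_E .
\end{equation}
It is twistless when $K$ is hypersurface orthogonal. Its clock form contains the \emph{square} of the lapse, whereas the clock form of the large $c$ expansion contains the first power.

\subsection{The tradeoff between clocks, rulers and free fall}\label{sec3.2}

We say that a model has \emph{correct clocks} if $\tau(u)=1$, and \emph{correct rulers} if $h=\gamma|_E$.

\begin{result}\label{r2}
A structure with correct clocks and rulers admits an exact connection if and only if the unit field $u$ is Killing. If $g$ is Ricci-flat and four-dimensional, this forces $g$ to be flat. On the other hand, on any spacetime with a timelike Killing field, any two of correct clocks, correct rulers and exactness can be achieved together.
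\end{result}

Indeed, for $\hat h=\gamma|_E$, Eq.~\eqref{crit} reduces to $a=0$. Together with Eq.~\eqref{rigid}, this is equivalent to $Du$ being skew, that is, to $u$ being Killing. The trace of Eq.~\eqref{A2} of the Appendix then gives $\Ric(u,u)=|W|^2$, where $W$ is the restriction of $Du$ to $E$. In vacuum $u$ is therefore parallel, and locally $g=-dt^2+\gamma$ with $\gamma$ Ricci-flat. A Ricci-flat three-dimensional metric is flat.

For the last statement, the model of Eq.~\eqref{killing} is exact and has correct rulers. Its rescaling by $\Omega=(-g(K,K))^{-1/2}$ is exact and has correct clocks. The structure $(\eta,\gamma|_E)$, with any compatible connection, has correct clocks and rulers. \qed

The TTNC Schwarzschild structure of Refs.~\cite{Bleeken,Lian,HHO} has correct clocks and rulers. Hence no choice of $m_\mu$ or of the torsion makes it exact, even on a small open set.

\subsection{Einstein spacetimes}\label{sec3.3}

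The lapse in Eq.~\eqref{normal} may depend on time in any way, so Result~\ref{r1} does not by itself provide a Killing field. The field equations do.

\begin{result}\label{r3}
Let $\Ric=\lambda g$ with $\lambda$ constant, in any dimension $d+1\geq3$, and let $p$ be any point. Some neighbourhood of $p$ has an exact twistless model if and only if $g$ is static near $p$. Some neighbourhood of $p$ has an exact isotropic model if and only if $g$ is stationary near $p$.
\end{result}

Eq.~\eqref{killing} gives sufficiency in both cases. For necessity we use the coordinates of Eq.~\eqref{normal}, with $p=(t_0,x_0)$.

\paragraph{The case $\alpha=0$.}
The slices are totally geodesic, so the Codazzi equation gives $\Ric(u,X)=0$ for $X\in E$. By Eqs.~\eqref{A2} and \eqref{A3}, the remaining Einstein equations are
\begin{equation}
\operatorname{Hess}_\gamma N=N(\Ric_\gamma-\lambda\gamma),\qquad \Delta_\gamma N=-\lambda N .
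\end{equation}
They contain no time derivatives. Hence the static metric $g_0=-N(t_0,x)^2dt^2+\gamma$ also solves $\Ric=\lambda g_0$. Both $g$ and $g_0$ induce the metric $\gamma$ and zero second fundamental form on $t=t_0$. By local uniqueness in the Cauchy problem \cite{CB}, two Einstein metrics with the same $\lambda$ and the same data on a spacelike hypersurface are isometric near it. So $g$ is static near $p$.

\paragraph{General $\alpha$.}
Let $F=d\alpha$, and let $O$ be the open set of spatial points where $F\neq0$. If $x_0\notin\overline O$, then $\alpha$ is a gradient near $x_0$. It can be absorbed into $t$, and the previous case applies.

Suppose that $x_0\in\overline O$. The Appendix derives two consequences of the Einstein equations:
\begin{gather}
\operatorname{scal}_\gamma+\tfrac34N^2F_{ij}F^{ij}=(d-1)\lambda,\label{ham}\\
\frac{d^2N}{ds^2}=(\Ric_\gamma-\lambda\gamma)(\dot x,\dot x)\,N+\tfrac12|i_{\dot x}F|^2N^3 .\label{ode}
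\end{gather}
The second holds along every geodesic tangent to $E$. In Eq.~\eqref{ham} only $N$ can depend on $t$, so $\nu=\partial_tN$ vanishes above $O$.

The geodesics tangent to $E$ are the lifts of the geodesics of $\gamma$ along $\ker(dt+\alpha)$. This family of curves is invariant under translations of $t$. We may therefore differentiate Eq.~\eqref{ode} with respect to such a translation, which gives the linear equation
\begin{equation}\label{lin}
\frac{d^2\nu}{ds^2}=\Big[(\Ric_\gamma-\lambda\gamma)(\dot x,\dot x)+\tfrac32|i_{\dot x}F|^2N^2\Big]\nu .
\end{equation}
Take a small convex ball about $x_0$, which necessarily meets $O$. Every point close to $p$ is joined to a point above $O$ by the lift of a geodesic segment of this ball, and for a small enough ball the lift stays in the chart. Along it, $\nu$ vanishes on an interval, so it vanishes identically by Eq.~\eqref{lin}. Thus $\partial_tN=0$ near $p$, and $\partial_t$ is a timelike Killing field there. \qed

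\medskip
Consider the Kerr metric with mass $M\neq0$ and rotation parameter $j\neq0$. Eq.~\eqref{killing} gives an exact model outside the ergosurface. However, \emph{no open subset of Kerr spacetime has an exact twistless model}. In a static region each point is fixed by an orientation-reversing local isometry, so the Pontryagin scalar vanishes. For Kerr this scalar is a nonzero multiple of $\operatorname{Im}(r-ij\cos\theta)^{-6}$, which vanishes on no open set.

\subsection{Exact twistless models of Schwarzschild}\label{sec3.4}

From now on the spacetime is the exterior $r>2M>0$, with
\begin{equation}
g=-f\,dt^2+\gamma,\qquad \gamma=f^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad f=1-\frac{2M}{r}.
\end{equation}
Let $\mathbf n\in S^2\subset\R^3$ be the angular position. The angular momentum of a spatial vector $X$ is $\mathbf L(X)=r^2\,\mathbf n\times d\mathbf n(X)$. We write $e_1=\sqrt f\,\partial_r$. When a plane through the centre has been chosen, we take it as the equator and write $e_3=r^{-1}\partial_\phi$.

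\begin{result}\label{r4}
Up to the sign of $\tau$, the twistless structures on the Schwarzschild exterior that admit an exact connection are precisely
\begin{equation}\label{all}
\tau=\Omega f\,dt,\qquad h=\Omega^2k,\qquad k(X,X)=b(t)\,\gamma(X,X)+Q_t(\mathbf L(X)).
\end{equation}
Here $\Omega$ is any positive function on spacetime, $b(t)>0$, and $Q_t$ is any smooth family of positive semidefinite quadratic forms on $\R^3$. Every exact connection of such a structure has nonzero torsion.
\end{result}

We first show that the leaves of $\tau$ are the slices of constant $t$. By Result~\ref{r1} they are totally geodesic, so $g(R(X,Y)Z,u)=0$ for $X,Y,Z\in E$. The reflection that fixes $E$ and reverses $u$ therefore preserves the curvature tensor.

The curvature operator has the eigenvalue $2M/r^3$ on the span of $\partial_t\wedge\partial_r$ and $\partial_\theta\wedge\partial_\phi$, and the eigenvalue $-M/r^3$ on the orthogonal complement. The only simple bivectors in the first eigenspace are the multiples of these two. Hence the reflection preserves the timelike plane spanned by $\partial_t$ and $\partial_r$. This plane does not lie in $E$, so it contains $u$. Then $\partial_\theta\in E$, and Eq.~\eqref{rigid} gives
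\[
0=g(D_{\partial_\theta}u,\partial_\theta)=r\,u(r).
\]
Thus $u=\pm f^{-1/2}\partial_t$.

The twistless case of Section~\ref{sec3.1} now applies globally, with $N=\sqrt f$. The Appendix shows that the Killing tensors of $\gamma$ are exactly the tensors $b\gamma+Q(\mathbf L)$. On radial vectors $\mathbf L=0$, and on angular vectors $|\mathbf L(X)|=r|X|$. So positivity for all $r>2M$ is equivalent to $b>0$ and $Q\geq0$. This proves Eq.~\eqref{all}.

In a given plane, let $q(t)$ be the value of $Q_t$ on the unit normal. Then
\begin{equation}\label{kcomp}
k(e_1,e_1)=b,\qquad k(e_1,e_3)=0,\qquad k(e_3,e_3)=b+qr^2 .
\end{equation}
Since $f\dot t$ is conserved along geodesics, Eq.~\eqref{c1} gives $\beta=d\ln\Omega$.

Suppose finally that $\nabla$ were torsion-free. Then $d\tau=0$, so $\Omega f$ depends only on $t$, and $\beta=-d\ln f$ on $E$. Moreover $\nabla_XY=D_XY+\frac12\beta(X)Y+\frac12\beta(Y)X$, so $\nabla_{e_1}e_3=\frac12\beta(e_1)e_3$. Compatibility gives $e_1\ln h(e_3,e_3)=\beta(e_1)$, that is,
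\[
\partial_r\ln(b+qr^2)=\partial_r\ln f .
\]
This is impossible, because $b+qr^2$ is not a constant multiple of $1-2M/r$. \qed

\subsection{Holonomy in exact Schwarzschild models}\label{sec3.5}

By Section~\ref{sec2.2}, each structure in Eq.~\eqref{all} carries a family of exact connections depending on four free functions. The next result holds for all of them.

\begin{result}\label{r5}
Every exact twistless model of the Schwarzschild exterior has holonomy group $SO(3)\ltimes\R^3$. None reproduces the relativistic rate of gyroscope precession on all circular orbits. More precisely, in each plane and at each time there is at most one radius $r>3M$ where the rate is correct for both senses of revolution, and for isotropic models there is none.
\end{result}

The two assertions are proved in Sections~\ref{sec3.5.1} and \ref{sec3.5.2}. Both are invariant under Eq.~\eqref{weyl}, so we set $\Omega=1$. Then $h=k$ and $\beta=0$, and geodesics are affinely parametrized autoparallels.

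\subsubsection{The holonomy group}\label{sec3.5.1}

The exterior is simply connected, so the holonomy group is a connected Lie subgroup of $SO(3)\ltimes\R^3$. If it is proper, it fixes a nonzero vector. To see this, project its Lie algebra to $\mathfrak{so}(3)$. If the image has dimension at most one, a spatial axis is fixed. Otherwise the image is $\mathfrak{so}(3)$, and the kernel is a proper rotation-invariant subspace of $\R^3$, hence zero. The algebra is then semisimple, so $E$ has an invariant complementary line, on which the action is trivial.

It therefore suffices to exclude a nonzero parallel vector field $Y$. We shall use the following fact. A Killing field of $\gamma$ preserves $|\Ric_\gamma|^2=6M^2/r^6$, so it is tangent to the spheres and commutes with $e_1$. It has a zero on each sphere, and so it vanishes along a whole radial ray.

The number $\tau(Y)$ is constant. If it is zero, then $k(Y,\dot x)$ is conserved along the geodesics of each slice. So $k(Y,\cdot)$ is a nowhere vanishing Killing form of $\gamma$, contradicting the fact above.

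Otherwise we normalize $Y=f^{-1}\partial_t+V$ with $V\in E$, and put $\xi=k(V,\cdot)$ and $U=k(V,V)$. The velocity of a geodesic has the form $\dot x=\epsilon f^{-1}\partial_t+X$, with $\epsilon$ constant and $X\in E$. In terms of the Levi-Civita connection $D^\gamma$ of $\gamma$, the geodesic equation reads
\begin{equation}\label{geo}
\dot t=\frac{\epsilon}{f},\qquad \frac{D^\gamma X}{ds}=\frac{\epsilon^2}{2}\grad f^{-1}.
\end{equation}
The spatial vector $\dot x-\epsilon Y=X-\epsilon V$ is $\nabla$-parallel along the geodesic. Its squared length
\[
k(X,X)-2\epsilon\,\xi(X)+\epsilon^2U
\]
is therefore conserved, for all initial values of $\epsilon$ and $X$. We differentiate it using Eq.~\eqref{geo}. The coefficients of $\epsilon$ and $\epsilon^2$ give
\begin{align}
2(D^\gamma_X\xi)(X)&=f^{-1}(\partial_tk)(X,X),\label{e1}\\
X(U)+b\,X(f^{-1})&=2f^{-1}(\partial_t\xi)(X).\label{e2}
\end{align}

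Fix a time and a plane, and let $y(r)$ be the mean of $\xi(e_1)$ over the circle of radius $r$ in that plane. We average Eq.~\eqref{e1} over this circle, once with $X=e_1$ and once with $X=e_3$. Using $D^\gamma_{e_1}e_1=0$ and $D^\gamma_{e_3}e_3=-r^{-1}\sqrt f\,e_1$, we find
\[
2\,\partial_ry=f^{-3/2}\,b',\qquad 2y=rf^{-3/2}\,(b'+q'r^2),
\]
where primes denote time derivatives. Eliminating $y$ yields
\[
q'r^2(r-3M)=Mb'\qquad\text{for all }r>2M ,
\]
so $b'=q'=0$. The time and the plane were arbitrary, so $\partial_tk=0$.

By Eq.~\eqref{e1}, $\xi$ is then a Killing form of $\gamma$ at each time. In particular $\xi(e_1)=0$ identically. At a fixed time, take a ray on which $\xi$ vanishes. There $U=0$, and Eq.~\eqref{e2} with $X=e_1$ becomes $b\,e_1(f^{-1})=0$. This is false for $M>0$, so the holonomy group is the whole of $SO(3)\ltimes\R^3$. \qed

\subsubsection{Geodetic precession}\label{sec3.5.2}

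At a radius $r>3M$, the two circular geodesics in a plane are tangent to $Z_\pm=\partial_\phi\pm\mu\,\partial_t$, where $\mu^2M=r^3$. We represent a gyroscope by a parallel transported vector. Let $\omega_\pm$ be the rate, per unit $\phi$, at which the radial direction turns in the orbital plane relative to such vectors. The precession per radian of orbit is $1-\omega_\pm$.

In GR, with $u=f^{-1/2}\partial_t$, we have $D_{Z_\pm}e_1=\sqrt f\,e_3\pm\mu Mr^{-2}u$. This vector points in the tangential direction of the orbiting rest frame, and its length is the known frequency \cite{Rothman,Lian}
\begin{equation}\label{gr}
\omega^{\rm GR}_\pm=\Big(1-\frac{3M}{r}\Big)^{1/2}.
\end{equation}

In a model, $\omega_\pm=h(\nabla_{Z_\pm}\hat e_1,\hat e_3)$, where the hats denote normalization with respect to $h$. The contributions of $\partial_t$ cancel in the mean of the two rates. Exactness fixes $\nabla_{\partial_\phi}\partial_\phi=-r\sqrt f\,e_1$, whatever the four free functions are. With Eq.~\eqref{kcomp} we obtain
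\begin{equation}\label{mean}
\frac{\omega_++\omega_-}{2}=-h(\hat e_1,\nabla_{\partial_\phi}\hat e_3)
=-\frac{h(\hat e_1,\nabla_{\partial_\phi}\partial_\phi)}{r\,(b+qr^2)^{1/2}}
=\Big(\frac{b\,f}{b+qr^2}\Big)^{1/2}.
\end{equation}
This equals Eq.~\eqref{gr} only if $qr^2(r-3M)=bM$. That equation has one root $r>3M$ when $q>0$, and none when $q=0$. Isotropic models have $q=0$ in every plane, which completes the proof of Result~\ref{r5}. \qed

For isotropic models the mean precession is thus the same for all exact connections. By strict convexity of $z\mapsto1-\sqrt{1-z}$, it satisfies
\begin{equation}\label{23}
1-\sqrt{1-\frac{2M}{r}}\ <\ \frac23\Big(1-\sqrt{1-\frac{3M}{r}}\Big),
\end{equation}
and the ratio of the two sides tends to $1$ as $r\to\infty$.

\subsubsection{The four loops}\label{sec3.5.3}

For comparison with Ref.~\cite{Lian}, we evaluate Eq.~\eqref{path} in the simplest exact model, $\tau=f\,dt$ and $h=\gamma$. Take the spatial coefficients to be those of $D^\gamma$, and let the only other nonzero ones be
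\begin{equation}\label{can}
\Gamma^t_{rt}=\frac{2M}{r^2f},\qquad \Gamma^r_{tt}=\frac{Mf}{r^2},
\end{equation}
where the first lower index is the direction of differentiation. This connection is compatible, and its symmetric part is $D$. In the conventions of Ref.~\cite{Lian}, it is the Hartong-Obers connection \cite{HO} of this structure with $m=\frac12dt$.

Use the frame with $e_0=f^{-1}\partial_t$, and let $J$ be the rotation generator with $Je_1=e_3$ and $Je_3=-e_1$. On the equator,
\begin{equation}
\mathcal A=\sqrt f\,J\,d\phi+\frac{M}{r^2\sqrt f}\,G_1\,dt .
\end{equation}
For curves that close only in space, we identify the endpoints by time translation.

\paragraph{Circular timeless loop.}
The transport is $\exp(-2\pi\sqrt f\,J)$, as in GR.

\paragraph{Circular geodesic loop.}
For $dt=\mu\,d\phi$ the tangent is $\mu fe_0+re_3$, and $\mathcal A$ maps it to $\sqrt f\,(\mu^2M/r^2-r)\,e_1\,d\phi$. The circle is therefore an autoparallel exactly when Kepler's law $\mu^2M=r^3$ holds. The transport then fixes the tangent and acts on $E$ by $\exp(-2\pi\sqrt f\,J)$.

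\paragraph{Radial geodesic loop.}
For a light ray from $r_1$ out to $r_2$ and back, $dt=\pm dr/f$. Since $G_1^2=0$, the transport is $1-2\big(f(r_1)^{-1/2}-f(r_2)^{-1/2}\big)G_1$.

\paragraph{Stationary loop.}
After a time $t$ at fixed position, the transport is $1-Mt\,r^{-2}f^{-1/2}G_1$.

\section{Discussion}\label{sec4}

Table~\ref{tab} compares the two geometries of Ref.~\cite{Lian} with three exact models. The first two holonomy groups follow from the Ambrose-Singer theorem. In TLNC the Cartesian spatial frame is parallel, and the invertible tidal matrix $\partial_i\partial_j(M/r)$ generates all boosts. In TTNC with $m_\mu=0$ the field $u$ is parallel, and the invertible curvature operator of $\gamma$ generates all rotations.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Model & $\tau$ & $h$ & Clocks & Rulers & Free fall & Holonomy\\
\hline
TLNC \cite{Lian} & $dt$ & flat & No & No & No & $\R^3$\\
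TTNC \cite{Lian} & $\sqrt f\,dt$ & $\gamma$ & Yes & Yes & No & $SO(3)$\\
\hline
$\Omega=1$ & $f\,dt$ & $\gamma$ & No & Yes & Yes & $SO(3)\ltimes\R^3$\\
$\Omega=f^{-1/2}$ & $\sqrt f\,dt$ & $\gamma/f$ & Yes & No & Yes & $SO(3)\ltimes\R^3$\\
$\Omega=f^{-1}$ & $dt$ & $\gamma/f^2$ & No & No & Yes & $SO(3)\ltimes\R^3$\\
\hline
\end{tabular}
\caption{Exact agreement with the Schwarzschild exterior. The last three rows have $b=1$ and $Q=0$ in Eq.~\eqref{all}.}
\label{tab}
\end{table}

We draw the following conclusions.
\begin{enumerate}
\item Exact time dilation is compatible with exact equations of motion, provided lengths are measured with, for instance, the optical metric $\gamma/f$. The obstruction appears only when the rulers are fixed as well. It then holds in every curved four-dimensional vacuum.
\item Each geometry of Ref.~\cite{Lian} has only the boosts or only the rotations in its holonomy group. Exact free fall requires both. In particular, Schwarzschild has no flat (teleparallel) exact twistless model.
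\item Absolute time, $d\tau=0$, is compatible with the exact Schwarzschild geodesics, but vanishing torsion is not. For Kerr, even twistless torsion is insufficient.
\item Although the classical tests do not separate GR from Newton-Cartan geometry \cite{HHO,Wolf}, parallel transported gyroscopes separate it from every exact twistless model. The fraction $2/3$ in Eq.~\eqref{23} is the part of the de Sitter effect that is traditionally attributed to the curvature of space \cite{Thorne}. Eq.~\eqref{mean} shows that torsion cannot supply the remainder for both senses of revolution without spoiling the orbits.
\end{enumerate}

Eq.~\eqref{rigid} links our problem to the classical theory of rigid motion \cite{Pirani,WE}. In four dimensions, the constraint in Eq.~\eqref{ham} and the static character of Einstein spacetimes with an irrotational rigid flow belong to that literature. We have derived what is needed here so that Result~\ref{r3} holds in every dimension and at every point, including the boundary of the set where the twist vanishes.

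Three limits of scope should be noted. For structures that are both twisting and anisotropic, the criterion of Section~\ref{sec2.3} applies, but we have not solved it. Our models are compared with GR kinematically, and we do not claim that they solve particular non-relativistic field equations. Finally, Result~\ref{r5} concerns parallel transport, so it does not exclude theories that add a separate torque to the spin equation.

\section*{Appendix}

\subsection*{Curvature of a rigid flow}

We use $R(X,Y)=[D_X,D_Y]-D_{[X,Y]}$. Let $u$ be rigid, put $PX=D_Xu$, and let $W=P|_E$, which is skew. The projection along $u$ is locally a semi-Riemannian submersion onto $\gamma$ with timelike fibres. For such a submersion, the horizontal lifts of geodesics are geodesics, and O'Neill's formula \cite{ONeill} reads
\begin{equation}\tag{A1}\label{A1}
g(R(X,Y)Y,X)=\gamma(R_\gamma(X,Y)Y,X)+3\,g(WX,Y)^2,\qquad X,Y\in E .
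\end{equation}
The definition of curvature gives $R(X,u)u=D_X(D_uu)-(D_uP)X-P^2X$. Rigidity means that $g(PX,X)=\eta(X)a(X)$ for all $X$. Differentiating this along $u$ gives $g((D_uP)X,X)=-a(X)^2$ for $X\in E$. Hence, for $X\in E$,
\begin{equation}\tag{A2}\label{A2}
g(R(X,u)u,X)=(D_Xa)(X)+a(X)^2+|WX|^2 .
\end{equation}
Tracing Eq.~\eqref{A1} over $Y$ and subtracting Eq.~\eqref{A2} gives
\begin{equation}\tag{A3}\label{A3}
\Ric(X,X)=\Ric_\gamma(X,X)+2|WX|^2-(D_Xa)(X)-a(X)^2 .
\end{equation}
If $\Ric=\lambda g$, the double trace of Eq.~\eqref{A1} over an orthonormal basis $e_i$ of $E$ is
\begin{equation}\tag{A4}\label{A4}
\operatorname{scal}_\gamma+3|W|^2=\sum_i\Ric(e_i,e_i)+\Ric(u,u)=(d-1)\lambda .
\end{equation}

For the metric in Eq.~\eqref{normal}, we have $2g(WX,Y)=-d\eta(X,Y)=-NF(X,Y)$ on $E$. Along a geodesic tangent to $E$ we also have $a(\dot x)=N^{-1}dN/ds$, and so
\[
(D_{\dot x}a)(\dot x)+a(\dot x)^2=\frac1N\frac{d^2N}{ds^2}.
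\]
With these substitutions, Eqs.~\eqref{A4} and \eqref{A3} become Eqs.~\eqref{ham} and \eqref{ode}.

\subsection*{Killing tensors of the Schwarzschild slice}

Every tensor $b\gamma+Q(\mathbf L)$ with constant $b$ and $Q$ is Killing, because $\mathbf L$ is conserved along the geodesics of $\gamma$. Conversely, let $k$ be a Killing tensor of $\gamma$ on $r>2M$. Restrict it to a plane through the centre, which is totally geodesic. On the unit vectors $X=\cos\psi\,e_1+\sin\psi\,e_3$, expand
\[
k(X,X)=\sum_{m\in\mathbb Z}e^{im\phi}\,p_m(r,\psi).
\]
Each $p_m$ is a quadratic form in $(\cos\psi,\sin\psi)$. Since rotations are isometries, each term of the sum is separately conserved.

Fix $R>2M$. A unit-speed geodesic of $\gamma$ with angular momentum $\ell\in(2M,R)$ crosses $r=R$ inwards with angle $\pi-\psi$, where $\psi=\arcsin(\ell/R)$. It turns at $r=\ell$ and crosses $r=R$ outwards with angle $\psi$. Between the two crossings, $\phi$ increases by
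\[
\Delta(\ell)=2\int_\ell^R\frac{\ell\,dr}{r^2\sqrt{f\,(1-\ell^2/r^2)}} .
\]
Conservation therefore gives
\begin{equation}\tag{A5}\label{A5}
p_m(R,\pi-\psi)=e^{im\Delta(\ell)}\,p_m(R,\psi).
\end{equation}
The function $\Delta$ is continuous. As $\ell\downarrow2M$ the integrand tends to a function with a simple pole at $r=2M$, so $\Delta\to\infty$ by Fatou's lemma. For $m\neq0$, the phase in Eq.~\eqref{A5} thus takes each of the values $1$ and $-1$ infinitely often. Both trigonometric polynomials $p_m(R,\pi-\psi)\pm p_m(R,\psi)$ then have infinitely many zeros in $(0,\pi/2)$. They vanish identically, so $p_m=0$.

For $m=0$, Eq.~\eqref{A5} removes the term $\cos\psi\sin\psi$. Hence $k(X,X)=b(r)+q(r)\ell^2$, where $\ell=r\sin\psi$. Conservation requires $\partial_rb+\ell^2\partial_rq=0$ for all $|\ell|<r$, so $b$ and $q$ are constant on the plane.

Any two planes through the centre share a radial line, so $b$ is the same for all of them. Every tangent vector lies in such a plane. Therefore $k(X,X)-b\gamma(X,X)=Q(\mathbf L(X))$, where $Q(\mathbf L)$ is $|\mathbf L|^2$ times the constant $q$ of the plane $\mathbf L^\perp$.

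It remains to show that $Q$ is quadratic. At a point with direction $\mathbf n$, the linear map $\mathbf L$ has image $\mathbf n^\perp$. So $Q$ is a quadratic form on every two-dimensional subspace of $\R^3$. In particular it obeys the parallelogram law, which makes its polarization additive by the Jordan-von Neumann argument. The polarization is also homogeneous, since any two vectors lie in such a subspace. Hence $Q$ is a quadratic form on $\R^3$. \qed

\begin{thebibliography}{99}
\bibitem{Bleeken} D. Van den Bleeken, \emph{Torsional Newton-Cartan gravity from the large $c$ expansion of General Relativity}, Class. Quantum Grav. 34 (2017) 185004, arXiv:1703.03459.
\bibitem{Bleeken2} D. Van den Bleeken, \emph{Torsional Newton-Cartan gravity and strong gravitational fields}, arXiv:1903.10682.
\bibitem{Ergen} M. Ergen, E. Hamamci and D. Van den Bleeken, \emph{Oddity in nonrelativistic, strong gravity}, arXiv:2002.02688.
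\bibitem{Lian} K. N. Lian, \emph{Path Integral Formulation and Holonomy Groups in Newton-Cartan Schwarzschild Geometry}, arXiv:2112.13407.
\bibitem{Rothman} T. Rothman, G. F. R. Ellis and J. Murugan, \emph{Holonomy in the Schwarzschild-Droste geometry}, Class. Quantum Grav. 18 (2001) 1217.
\bibitem{HHO} D. Hansen, J. Hartong and N. A. Obers, \emph{Gravity between Newton and Einstein}, arXiv:1904.05706.
\bibitem{HHO2} D. Hansen, J. Hartong and N. A. Obers, \emph{Non-Relativistic Gravity and its Coupling to Matter}, arXiv:2001.10277.
\bibitem{Wolf} W. J. Wolf, M. Sanchioni and J. Read, \emph{Underdetermination in Classic and Modern Tests of General Relativity}, arXiv:2307.10074.
\bibitem{Bekaert} X. Bekaert and K. Morand, \emph{Connections and dynamical trajectories in generalised Newton-Cartan gravity I. An intrinsic view}, arXiv:1412.8212.
\bibitem{Schwartz} P. K. Schwartz, \emph{The classification of general affine connections in Newton-Cartan geometry}, arXiv:2403.15460.
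\bibitem{SRV} P. K. Schwartz, J. Read and Q. Vigneron, \emph{Weyl-type theorems in Galilei and Carroll geometry}, arXiv:2606.00799.
\bibitem{HO} J. Hartong and N. A. Obers, \emph{Ho\v{r}ava-Lifshitz gravity from dynamical Newton-Cartan geometry}, JHEP 07 (2015) 155, arXiv:1504.07461.
\bibitem{CB} Y. Choquet-Bruhat, \emph{General Relativity and the Einstein Equations}, Oxford University Press, 2009, Chapter VI.
\bibitem{Thorne} K. S. Thorne, \emph{Gravitomagnetism, jets in quasars, and the Stanford gyroscope experiment}, in \emph{Near Zero: New Frontiers of Physics}, Freeman, 1988.
\bibitem{Pirani} F. A. E. Pirani and G. Williams, \emph{Rigid motion in a gravitational field}, S\'eminaire de m\'ecanique analytique et de m\'ecanique c\'eleste 5 (1961--1962), expos\'e 8--9.
\bibitem{WE} H. D. Wahlquist and F. B. Estabrook, \emph{Rigid motions in Einstein spaces}, J. Math. Phys. 7 (1966) 894; JPL Technical Report 32-868.
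\bibitem{ONeill} B. O'Neill, \emph{Semi-Riemannian Geometry with Applications to Relativity}, Academic Press, 1983, Chapter 7.
\end{thebibliography}

\end{document}
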